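\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheoremstyle{concise}{}{}{}{}{\bfseries}{}{ }{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{concise}
\newtheorem{definition}[theorem]{}

\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\U{\mathbb{U}}\def\HH{\mathcal{H}}
\def\x{\times}\def\but{\setminus}\def\eps{\varepsilon}\def\phi{\varphi}
\renewcommand{\:}{\colon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Recognition of infinite-dimensional uniform manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toru\'nczyk's theorems recognize the Hilbert cube and Hilbert space among absolute
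retracts by general position properties. We prove such a theorem for uniform
homeomorphisms. A complete separable metric space is uniformly homeomorphic to the
unit ball of $c_0$ if and only if it is a uniform AR and all uniformly continuous maps of
separable metric spaces into it can be approximated by uniform embeddings.
We also recognize uniform manifolds among uniform ANRs, separable or not.
It follows that the Urysohn sphere, and the hyperspace of the unit ball of any separable
infinite-dimensional Banach space, are uniformly homeomorphic to the ball of $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

Up to small homotopies, an ANR is a polyhedron. In infinite dimensions one can also
determine it up to homeomorphism. Toru\'nczyk proved that a compact AR is a Hilbert
cube as soon as any two maps of a cube into it can be made disjoint by a small
perturbation \cite{T1}, and he found a similar criterion for Hilbert space \cite{T2}.
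These theorems completed the work of Anderson, Chapman, West, Miller and Edwards
(see \cite{Ch}, \cite{vM}). They are the usual means of identifying a hyperspace,
a function space or a group.

In the uniform category the homotopy part of this theory is available.
Answering a problem of Isbell \cite{Is}, Melikhov constructed infinite-dimensional
uniform polyhedra \cite{M2}. He showed that they are uniform ANRs, that they dominate
every separable uniform ANR $X$ with arbitrarily small uniform homotopies, and that one of
them has the uniform homotopy type of $X\x\R$. These results do not tell when two
uniform ANRs are uniformly homeomorphic, and neither do the topological theorems.
For example, the unit balls of $l_2$ and $c_0$ are homeomorphic uniform ARs, but the
second does not even embed uniformly in the first (see \cite{Be}, \cite{BL} for
the uniform classification of Banach spaces and their balls).

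This paper supplies the recognition theorem for the uniform category.

\subsection{Basic ideas}
The classical proofs approximate a map by homeomorphisms by shrinking its point-inverses,
and they handle a countable dense family of compact sets one set at a time.
Neither device is adequate here. A map can be injective without being a uniform
embedding, and a compact set is of no use for a uniform approximation of a space
that is not totally bounded.

Instead we move a copy of the whole space at once, namely the face $M\x\{0\}$ of
$M\x[0,1]$. We only ever move it approximately, and this keeps every construction
finite. Exact statements come from uniformly convergent sequences, in which each
tolerance is chosen after the moduli of continuity of the earlier terms are known.

Several ideas are borrowed from the theory of Hilbert cube manifolds.
In \S\ref{moving} we use Klee's graph trick \cite{Kl} and Anderson's method of pushing a face
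around a corner \cite{An}. In \S\ref{shrinking} we use Bing's shrinking criterion, in
the manner of Edwards and Toru\'nczyk. The resolution of a cone in \S\ref{resolution}
adapts Miller's theorem \cite{Mi}, and it plays the same role as in Edwards' proof
of the ANR theorem (see \cite{Ch}, \cite{vM}).
The uniform versions are proved in full.

\subsection{Main results}
All spaces are assumed nonempty.

\begin{maintheorem}\label{main-ball}
A complete separable metric space $X$ is uniformly homeomorphic to the unit ball of $c_0$
if and only if $X$ is a uniform AR and every uniformly continuous map of a separable
metric space into $X$ is a uniform limit of uniform embeddings.
\end{maintheorem}

This is a case of a theorem that needs neither separability nor contractibility.
Fix a Banach space $E\ne0$ whose closed unit ball $B$ is a uniform AR.
The spaces $\R$, $l_2$, $c_0$ and $l_\infty(\Gamma)$ all qualify (see \cite{Li}, \cite{BL}).
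Our model space is the countable product $N=B^\N$ with the product uniformity.
Every metric space embeds uniformly in $N$ when $E=l_\infty(\Gamma)$ with $\Gamma$ large
enough, and every separable one does so when $E=c_0$, by Aharoni's theorem \cite{Ah}.

Say that $X$ has the \emph{disjoint copies property} if for each $\eps>0$ there are
a uniformly continuous map $e\:X\x B\to X$, $\eps$-close to the projection, and
a $\delta>0$ such that
\[
|b-b'|\ge\eps\quad\Longrightarrow\quad d\big(e(x,b),e(x',b')\big)\ge\delta
\quad\text{for all }x,x'\in X.
\]
Call $X$ a \emph{uniform $N$-manifold} if there are finitely many uniform embeddings
$\phi_i\:U_i\to N$ of subsets of $X$, and a $\lambda>0$, with the following property.
For each $x\in X$ there is an $i$ such that $U_i$ contains the $\lambda$-ball about $x$ and
$\phi_i(U_i)$ contains the $\lambda$-ball about $\phi_i(x)$.

\begin{maintheorem}\label{main-manifold}
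Let $X$ be a complete uniform ANR that embeds uniformly in $N$. The following are equivalent:
\begin{enumerate}
\item $X$ has the disjoint copies property;
\item the projection $X\x N\to X$ is a uniform limit of uniform homeomorphisms;
\item $X$ is uniformly homeomorphic to $X\x N$;
\item $X$ is a uniform $N$-manifold.
\end{enumerate}
If $X$ is a uniform AR, they hold if and only if $X$ is uniformly homeomorphic to $N$.
\end{maintheorem}

For $E=\R$ this is a form of Toru\'nczyk's characterization of compact Hilbert cube
manifolds. The next result is the counterpart of the approximation theorem for cell-like
maps. Fine equivalences are defined in \ref{fine}.

\begin{maintheorem}\label{main-fine}
Every fine equivalence between spaces satisfying the conditions of
Theorem \ref{main-manifold} is a uniform limit of uniform homeomorphisms.
\end{maintheorem}

The criterion applies to spaces in which no product or linear structure is visible.
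Let $\exp X$ denote the space of nonempty compact subsets of $X$ with the Hausdorff metric.

\begin{maintheorem}\label{main-examples}
The following spaces are uniformly homeomorphic to the unit ball of $c_0$:

(a) the Urysohn sphere, i.e.\ the Urysohn universal metric space of diameter $1$;

(b) $\exp B_V$, where $B_V$ is the unit ball of any separable infinite-dimensional Banach
space $V$.
\end{maintheorem}

The topological predecessor of (a) is Uspenskij's theorem that the Urysohn space is
homeomorphic to $l_2$ \cite{Us}. Those of (b) are the hyperspace theorems of
Curtis--Schori \cite{CS} and Curtis \cite{Cu}.

\subsection{Melikhov's problem}
The introduction of \cite{M1} asks for a functorial embedding of separable metrizable
uniform spaces into uniform ARs, and notes that probability measures do not provide one.
The proof of Theorem \ref{main-examples}(b) includes a uniform version of
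Wojdys\l awski's theorem on hyperspaces \cite{Wo}, which answers this question.

\begin{maintheorem}\label{main-functor}
There is a covariant functor $F$ from the category of separable metrizable uniform spaces
to itself such that $F(X)$ is a uniform AR naturally containing $X$.
\end{maintheorem}

\section{Approximation in uniform ANRs}

\begin{definition}[Conventions]
From now on all maps, homotopies, embeddings and homeomorphisms are uniform, and $\cong$
denotes uniform homeomorphism. We use bounded metrics, the maximum metric on a product of two
spaces, and the supremum distance between maps.
We write $I=[0,1]$, and $\pr\:M\x I\to M$ is the projection.
A \emph{near-homeomorphism} is a uniform limit of homeomorphisms.
We call $f$ an \emph{$\eps$-map} if for some $\delta>0$, $d(fx,fy)<\delta$ implies $d(x,y)\le\eps$.

The \emph{tracks} of a homotopy $H$ are the sets $H(\{x\}\x I)$. Its \emph{size} is the
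supremum of their diameters. If $\chi$ is a map, the \emph{$\chi$-size} of $H$ is the size
of $\chi H$. A \emph{homotopy of $M$} is a homotopy $M\x I\to M$ with $H_0=\id$.

Two sets are \emph{far} if the distance between them is positive.
A subset $C\subset M$ is a \emph{$Z$-set} if there are maps $M\to M$ arbitrarily close to
the identity whose images are far from $C$.
A \emph{$Z$-embedding} is an embedding onto a $Z$-set.
\end{definition}

\begin{definition}[Uniform ANRs]
Until \S\ref{examples}, ANR and AR mean complete uniform ANR and AR.
We use the following standard properties of an ANR $M$ (see \cite{Is}, \cite{M1}).
\begin{itemize}
\item[(A1)] A map into $M$ defined on a subset of a metric space extends over a uniform
neighborhood of this subset, and over the whole space if $M$ is an AR.
\item[(A2)] For each $\eps>0$, sufficiently close maps into $M$ are joined by a homotopy of
size $\le\eps$.
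\item[(A3)] Let $g\:Y\to M$ be a map, $A\subset Y$ and $\eps>0$. Every homotopy $H$ starting at $g|_A$
extends to a homotopy starting at $g$, each of whose tracks is a point or lies in
the $\eps$-neighborhood of a track of $H$.
\end{itemize}
For (A3), apply (A1) to $Y\x\{0\}\cup A\x I$ and cut off the time parameter by a function of
$d(\cdot,A)$. Finite products of ANRs are ANRs, and countable products of ARs are ARs.
\end{definition}

\begin{definition}[The model]\label{model}
We give $N=B^\N$ the metric $\max_{i\ge1}2^{-i}|x_i-y_i|$. It is a convex AR.
We regard $B^n$ as the unit ball of $E^n$ with the maximum norm, and write
$\pi_n\:N\to B^n$ for the projection. Clearly $N\x N\cong N$.

Inserting $b\in B$ as a distant coordinate shows that the projection $N\x B\to N$ is
a near-homeomorphism, and that $X\x N$ has the disjoint copies property for every $X$.
Unit balls of equivalent norms are radially homeomorphic, so $I$ is a factor of $B$,
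and $I^\N$ is a factor of $N$. Hence $\pr\:N\x I\to N$ is also a near-homeomorphism.
\end{definition}

\begin{definition}[Cone]
For a closed $X\subset N$ let $CX\subset N\x I$ consist of the points
$[x,t]=((1-t)x,t)$, $x\in X$. The apex is at $t=1$.

If $X$ is an ANR, then $CX$ is an AR. Indeed, $N\x I$ retracts onto $CN$ by radial truncation of
each coordinate. In turn $CN$ retracts onto $CX$ by $[x,t]\mapsto[r(x),\max(t,\lambda(x))]$.
Here $r$ retracts a uniform neighborhood of $X$ onto $X$, and $\lambda\:N\to I$ vanishes on $X$
and equals $1$ outside a smaller uniform neighborhood.
\end{definition}

\begin{definition}[Fine equivalence]\label{fine}
A map $f\:M\to Y$ is an \emph{$\eps$-equivalence} if there are a map $g\:Y\to M$ with
$d(fg,\id)\le\eps$ and a homotopy from $\id_M$ to $gf$ of $f$-size $\le\eps$.
We call $g$ an \emph{$\eps$-inverse} of $f$.
A \emph{fine equivalence} is a map that is an $\eps$-equivalence for every $\eps>0$.

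These properties persist under precomposition with a homeomorphism and under multiplication
by an identity map. If $Y$ is an ANR, then a limit $f$ of $\eps_n$-equivalences $f_n$ with
$\eps_n\to0$ is a fine equivalence. To see this, follow the homotopy from $\id$ to $g_nf_n$ by
the $g_n$-image of a small homotopy from $f_n$ to $f$.
\end{definition}

\begin{lemma}\label{Z-embedding}
Let $Y$ be a complete space with the disjoint copies property, and let $A$ embed in $N$.
Then every map $A\to Y$ is a limit of $Z$-embeddings.
\end{lemma}

\begin{proof}
Let $i_k\:A\to B$ be the coordinates of the embedding. Fix $k$ and $\eta>0$.
In the complete space of maps $f\:A\to Y$ consider two conditions:
\begin{itemize}
\item for some $\delta>0$, $d(fa,fa')<\delta$ implies $|i_ka-i_ka'|<\eta$;
\item $f(A)$ is far from the image of some map $Y\to Y$ that is $\eta$-close to $\id$.
\end{itemize}
Both are open. Let $e$ be given by the disjoint copies property for a small $\eps$.
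Then $e(f,i_k)$ satisfies the first condition. The map $e(f,0)$ satisfies the second, as
its image is far from $e(Y\x\{b\})$ when $|b|=1$. So both conditions are dense, and
Baire's theorem applies.
\end{proof}

\section{Moving $Z$-sets}\label{moving}

\begin{definition}[Following a homotopy]
Let $C\subset M$, and let $H\:C\x I\to M$ start at the inclusion.
A homeomorphism $h$ of $M$ \emph{$\theta$-follows} $H$ if $d(h|_C,H_1)\le\theta$ and every point
moved by $h$ lies, together with its image, in the $\theta$-neighborhood of a single track of $H$.

A set $C\subset N$ is \emph{$n$-inner} if $\sup_C|\pi_n|<1$.
\end{definition}

\begin{lemma}\label{inner}
Let $H$ be a homotopy of $N$ and $\theta>0$. If $n$ is large enough, then for every $2n$-inner
set $C$ some homeomorphism of $N$ $\theta$-follows $H|_{C\x I}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the modulus of continuity of $H$. Take $\eta>0$ with $2\eta+\omega(\eta)\le\theta$, and
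let $2^{-n}\le\eta$. Put $D=B^n$ and write the points of $N$ as $(x,y,z)\in D\x D\x N$.
The distance between two such points is at most $\max(|x-x'|,\eta)$.
Choose $0<\delta\le\eta$ with $|x|,|y|\le1-\delta$ on $C$, and let $\rho$ be the radial retraction of
$E^n$ onto $(1-\delta)D$.

For $|v|\le s/2$ the formula
\[
\beta_{a,s,v}(x)=x+\max\big(0,\,1-|x-a|/s\big)\,v
\]
is a $\frac12$-Lipschitz perturbation of the identity of $E^n$. So it defines a homeomorphism,
which is supported in the $s$-ball about $a$ and sends $a$ to $a+v$.
For fixed $s$, it and its inverse are jointly Lipschitz in $(a,v,x)$.

For $p\in D$ put $\lambda(p)=\max(0,1-d(p,\pi_nC)/\eta)$ and consider the path
\[
\gamma_p(t)=\rho\,\pi_nH\big((p,0,0),\lambda(p)t\big).
\]
Choose $k$ so that all increments $v_i=\gamma_p(\frac{i+1}k)-\gamma_p(\frac ik)$ have norm
$\le\delta/2$, for all $p$. Let $\phi_p$ be the composition of the maps
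$\beta_{\gamma_p(i/k),\delta,v_i}$, $i=0,\dots,k-1$, applied in this order.
It is a homeomorphism of $D$, supported in the $\delta$-neighborhood of $\gamma_p$.
It sends $\gamma_p(0)$ to $\gamma_p(1)$, and it is the identity if $\lambda(p)=0$.
Both $\phi_p(x)$ and $\phi_p^{-1}(x)$ are uniformly continuous in $(p,x)$. Therefore
\[
\Phi(x,y,z)=\big(\phi_{\rho(2y)}(x),\,y,\,z\big)
\]
is a homeomorphism of $N$. For $x\in\pi_nC$ we have $\phi_x(x)=\gamma_x(1)$.
So there is an $\eta'>0$ such that $|\phi_{\rho(2y)}(x)-\gamma_x(1)|\le\eta$ whenever $x\in\pi_nC$ and
$|y-x/2|\le\eta'$.

Let $\sigma$ be a radial homeomorphism of $D$ that takes $(1-\delta)D$ into $(\eta'/2)D$. Put
$g(x,y,z)=(x,\beta_{0,1,x/2}(\sigma y),z)$. Then $|y-x/2|\le\eta'$ on $g(C)$.
Let $h=g^{-1}\Phi g$. Since $g$ preserves $x$, for $c=(x,y,z)\in C$ the point $h(c)$ is within
$2\eta$ of $H((x,0,0),1)$, and so within $\theta$ of $H_1(c)$.
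If $h$ moves a point, then the $x$-coordinates of this point and of its image are within $\delta$
of a path $\gamma_p$ with $|p-\pi_nc|<\eta$ for some $c\in C$.
Both points are then within $2\eta+\omega(\eta)$ of the track of $c$.
\end{proof}

\begin{lemma}\label{make-inner}
Let $C\subset N$ be a $Z$-set and $m\ge1$. There are homeomorphisms of $N$ arbitrarily close to
the identity that carry $C$ onto $m$-inner sets.
\end{lemma}

\begin{proof}
Let $A=\{|\pi_m|=1\}$. A set that is far from $A$ is $m$-inner. So it suffices to find
homeomorphisms $k$ close to the identity with $k(A)$ far from $C$.

Given $\eta>0$, take a map $p$ with $d(p,\id)\le\eta$ and $d(p(N),C)>\theta$ for some $\theta\in(0,\eta]$.
Let $H$ be the linear homotopy from $\id$ to $p$. Take $n\ge m$ as in Lemma \ref{inner}, with
$2^{-n}\le\eta$. Splitting off an interval from a later coordinate, write $N=B^{2n}\x I\x N'$,
and denote the $I$-coordinate by $t$.

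Let $0<\delta\le\min(\eta,1)/4$. There is a homeomorphism $\kappa$ of the square $\{(s,t)\}=I\x I$ that
is the identity for $s\le1-2\delta$ and carries both sides $\{s=1\}$ and $\{t=0\}$ into
$[0,1-\delta]\x\{0\}$. (Define it on the boundary of $[1-2\delta,1]\x I$ and extend conically.)
For $l\le2n$ let $\kappa_l$ be the homeomorphism of $N$ that replaces $(x,t)\in B^l\x I$ by
$(s'x/|x|,t')$, where $(s',t')=\kappa(|x|,t)$, and does nothing else.
Then $\kappa_m(A)\subset\{t=0\}$, so $j=\kappa_{2n}\kappa_m$ carries $A$ onto a $2n$-inner set.
Also $d(j,\id)\le\eta$.

Let $h$ $\theta$-follow $H$ on $j(A)$. Then $hj(A)$ lies within $\theta$ of $p(N)$, so it is far
from $C$, and $d(hj,\id)\le4\eta$.
\end{proof}

\begin{proposition}\label{follow}
Let $M\cong N$, let $C\subset M$ be a $Z$-set, and let $H\:C\x I\to M$ start at the inclusion.
For each $\theta>0$ some homeomorphism of $M$ $\theta$-follows $H$.
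\end{proposition}

\begin{proof}
We may take $M=N$ and, by (A3), extend $H$ to a homotopy of $N$.
Let $n$ be given by Lemma \ref{inner} for $\theta/2$.
By Lemma \ref{make-inner} there is a homeomorphism $u$, as close to $\id$ as we wish, with $u(C)$
$2n$-inner. If $h$ $\frac\theta2$-follows $H$ on $u(C)$, then $u^{-1}hu$ $\theta$-follows $H$ on $C$.
\end{proof}

\begin{definition}[Flexible space]
We call $M$ \emph{flexible} if $\pr\:M\x I\to M$ is a near-homeomorphism and the following
holds. For every homotopy $H$ of $M$ and every $\theta>0$ there is a homeomorphism $u$ of $M\x I$
such that
\begin{itemize}
\item $d(\pr u(m,0),H_1m)\le\theta$ for all $m\in M$;
\item for each $z$, the points $\pr z$ and $\pr u(z)$ lie within $\theta$ of a single track of $H$.
\end{itemize}
This property is invariant under homeomorphisms. By symmetry, $M\x\{1\}$ may be used in
place of $M\x\{0\}$.
\end{definition}

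\begin{corollary}\label{flexible}
If $X\subset N$ is closed and $CX\x N\cong N$, then $X\x N$ is flexible.
In particular, $N$ is flexible.
\end{corollary}

\begin{proof}
Let $M=X\x N$. The first requirement holds by \ref{model}.
The part $t\le\frac12$ of $CX\x N$ is homeomorphic to $M\x[0,\frac12]$, and the base $M\x\{0\}$ is
a $Z$-set. Regard $H$ as a homotopy of the base in itself, and apply Proposition \ref{follow}
with a small tolerance. The resulting homeomorphism is the identity for $t\ge\frac14$, so it
transfers to $M\x I$. For the last assertion let $X$ be a point.
\end{proof}

\section{Shrinking of fine equivalences}\label{shrinking}

\begin{lemma}\label{push}
Let $M$ be flexible, $C\subset M$, $\eps,\theta>0$, and let $\chi$ be a map defined on $M$.
Let $G$ and $H$ be homotopies of $M$ of $\chi$-size $\le\eps$. Suppose that $G_1(M)$ is far from $C$
and that $G$ has $H_1$-size $\le\theta$. Then there is a homeomorphism $h$ of $M$ with
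$d(\chi h,\chi)\le3\eps$ and $d(h|_C,H_1|_C)\le2\theta$.
\end{lemma}

\begin{proof}
Let $C^+$ be a uniform neighborhood of $C$ that is far from $G_1(M)$.
Take $\eta>0$ small with respect to $\eps$, $\theta$, the moduli of continuity of $\chi$ and $H_1$,
the width of $C^+$ and the distance from $C^+$ to $G_1(M)$.
Flexibility with tolerance $\eta$ gives a homeomorphism $u$ for $G$ and the face $M\x\{1\}$,
and a homeomorphism $v$ for $H$ and the face $M\x\{0\}$.

The set $u(M\x\{1\})$ is far from $C^+\x I$. Hence $u^{-1}(C^+\x I)\subset M\x[0,a]$ for some $a<1$.
Choose $b\in(0,1)$ with $d(\pr v(m,t),H_1m)\le2\eta$ for $t\le b$.
Let $s=\id\x\lambda$, where $\lambda$ is an increasing homeomorphism of $I$ with $\lambda(a)=b$, and put
$\tilde h=vsu^{-1}$. Up to errors that tend to $0$ with $\eta$, the map $\chi\pr\tilde h$ is
$2\eps$-close to $\chi\pr$, and $\pr\tilde h$ is $\theta$-close to $H_1\pr$ on $C^+\x I$.

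Let $w\:M\x I\to M$ be a homeomorphism $\eta$-close to $\pr$. Then $w^{-1}(C)\subset C^+\x I$, and
$h=w\tilde hw^{-1}$ is as required.
\end{proof}

\begin{theorem}\label{shrink}
Let $M$ be a flexible ANR that embeds in $N$, and let $Y$ be an ANR with the disjoint copies
property. Then every fine equivalence $f\:M\to Y$ is a near-homeomorphism.
\end{theorem}

Put $L=M\x I$ and $A=M\x\{0\}$. Since $L\cong M$, it is a flexible ANR.
Let $\HH$ be the set of maps $fh$, where $h\:L\to M$ is a homeomorphism.
Its members are fine equivalences, and $f\pr$ lies in its closure.
We first find a limit of members of $\HH$ that is uniformly one-to-one over the image of $A$.

\begin{lemma}\label{step}
Let $j\:A\to Y$ be a $Z$-embedding. Let $\phi\in\HH$, and suppose that $\phi|_A$ is joined to $j$ by
a homotopy of size $\le\eps$. Then for each $\theta>0$ there is a $\delta>0$ with the following
property. There are maps $\phi'\in\HH$, with $\phi'|_A$ arbitrarily close to $j$, such that
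$d(\phi',\phi)\le19\eps$ and
\begin{equation}\label{over}
d(\phi'z,ja)<\delta\quad\Longrightarrow\quad d(z,a)\le\theta\qquad(z\in L,\ a\in A).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta_2\le\theta/6$ so that $\phi$ sends sets of diameter $\le3\theta_2$ to sets of diameter $\le\eps$.
By (A2) and (A3) choose $\theta_1\le\theta/6$ so that every map $A\to L$ that is $3\theta_1$-close to
the inclusion equals $H'_1|_A$ for a homotopy $H'$ of $L$ of size $\le\theta_2$. Put $Z=j(A)$.

\emph{First we move the preimage of a neighborhood of $Z$ close to $A$.}
Let $g$ be an $\eps$-inverse of $\phi$. The homotopies $gj\simeq g\phi|_A\simeq\id_A$ have
$\phi$-sizes $\le3\eps$ and $\le\eps$. So by (A3) there is a homotopy of $\phi$-size $\le5\eps$ from $g$ to
a map $k\:Y\to L$ with $kj=\id_A$. This yields a homotopy $H$ of $L$ of $\phi$-size $\le6\eps$
with $H_1=k\phi$.

Choose $\eps_1\le\eps$ so that $k$ sends sets of diameter $\le\eps_1$ to sets of diameter $\le\theta_1$.
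Since $Z$ is a $Z$-set, (A2) gives a homotopy $P$ of $Y$ of size $\le\eps_1/2$ with
$d(P_1(Y),Z)\ge3\delta$ for some $\delta\in(0,\eps_1/6]$. Let $g_1$ be a $\delta$-inverse of $\phi$.
The homotopy $G\:\id\simeq g_1\phi\simeq g_1P_1\phi$ has $\phi$-size $\le\eps_1$, and so has $H_1$-size
$\le\theta_1$. The set $\phi G_1(L)$ is at distance $\ge2\delta$ from $Z$.
Therefore $G_1(L)$ is far from $C=\{z\mid d(\phi z,Z)\le\delta\}$.

Apply Lemma \ref{push} with $\chi=\phi$, and put $\psi=\phi h^{-1}$. Then $d(\psi,\phi)\le18\eps$.
If $d(\psi z,ja)<\delta$, then $h^{-1}z\in C$, so $d(z,k\psi z)\le2\theta_1$; also $d(k\psi z,a)\le\theta_1$. Thus
\begin{equation}\label{over-psi}
d(\psi z,ja)<\delta\quad\Longrightarrow\quad d(z,a)\le3\theta_1.\end{equation}

\emph{Next we move $A$ into the preimage of a much smaller neighborhood of $Z$.}
Let $g_2$ be an $\eta$-inverse of $\psi$, where $\eta<\delta$ is as small as we wish.
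By \eqref{over-psi}, $g_2j$ is $3\theta_1$-close to the inclusion of $A$.
So $g_2j=H'_1|_A$ with $H'$ as above.
Apply Lemma \ref{push} to $H'$, with $\chi=\id$, $C=A$, and with $G$ a very short push along $I$
off $A$. We obtain a homeomorphism $h'$ with $d(h',\id)\le3\theta_2$ and with $h'|_A$ so close to
$g_2j$ that $d(\psi h'|_A,j)\le2\eta$.

Let $\phi'=\psi h'$. Then $d(\phi',\phi)\le d(\psi h',\phi h')+d(\phi h',\phi)\le19\eps$, and
\eqref{over} follows from \eqref{over-psi} because $3\theta_1+3\theta_2\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shrink}]
By Lemma \ref{Z-embedding} there are $Z$-embeddings $j\:A\to Y$ arbitrarily close to $f\pr|_A$.
Start with such a $j$ and a member of $\HH$ close to $f\pr$, and apply Lemma \ref{step}
repeatedly, with $\theta\to0$. By (A2), the number $\eps$ for each step can be prescribed after
the $\delta$ of the preceding step is known. So we can make the resulting sequence converge,
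with the changes after each step adding up to less than half of its $\delta$.
We obtain maps $\phi$ in the closure of $\HH$, arbitrarily close to $f\pr$, such that $\phi|_A=j$ and
for each $\theta$ the implication \eqref{over} holds for $\phi$ with some $\delta$.
As $\phi$ is uniformly continuous, for each $\theta>0$ there is a $\delta(\theta)\in(0,\theta)$ such that
\begin{equation}\label{shell}
t\le\delta(\theta),\quad d\big(\phi(m,t),\phi z'\big)\le\delta(\theta)
\quad\Longrightarrow\quad d\big(z',(m,0)\big)\le\theta.
\end{equation}

Fix $\eps>0$. We claim that some $7\eps$-map of the form $fh$, with $h$ a homeomorphism of $M$, is
$5\eps$-close to $f$. Let $g$ be an $\eps$-inverse of $f$.
By flexibility there is a homeomorphism $u$ of $L$ with
\[
d(f\pr u,\,f\pr)\le2\eps,\qquad d(\pr u(m,1),\,gf(m))\le\eps\quad(m\in M).
\]
Choose $\eta\le\eps$ so that $u$ and $g$ send sets of diameter $\le3\eta$ to sets of diameter $\le\eps$.
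Take $\phi$ as above with $d(\phi,f\pr)\le\eta$, and take $n$ with $2/(n+1)\le\eta$.
Put $t_0=1$, $t_{i+1}=\delta(\min(\eta,t_i/2))$ for $i<n$, and $t_{n+1}=0$.
Let $s=\id\x\lambda$, where $\lambda$ is an increasing homeomorphism of $I$ with
$\lambda(t_i)=1-i/(n+1)$.

Suppose that $z=(m,t)$ and $z'=(m',t')$ satisfy $t\le t'$ and $d(\phi z,\phi z')\le t_n$.
If $t\le t_1$, pick $i\ge0$ with $t_{i+2}\le t\le t_{i+1}$. By \eqref{shell}, $d(m,m')\le\eta$ and $t'\le t_i$.
Hence $d(sz,sz')\le\eta$, and $d(usz,usz')\le\eps$.
If $t>t_1$, then $sz$ and $sz'$ are within $\eta$ of $(m,1)$ and $(m',1)$.
So $\pr usz$ and $\pr usz'$ are within $2\eps$ of $gf(m)$ and $gf(m')$.
Moreover $d(fm,fm')\le3\eta$, so $d(gfm,gfm')\le\eps$.
In both cases
\[
d(\pr usz,\,\pr usz')\le5\eps.
\]

Replace $\phi$ by a member $\phi_1$ of $\HH$ that is $t_n/4$-close to it, and put $\psi=\phi_1(us)^{-1}\in\HH$.
Then $d(\psi,f\pr)\le4\eps$, and $d(\psi z,\psi z')\le t_n/2$ implies $d(\pr z,\pr z')\le5\eps$.
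Let $w\:L\to M$ be a homeomorphism with $d(w,\pr)\le\eps$ and $d(fw,f\pr)\le\eps$.
Then $\psi w^{-1}$ is as claimed.

The claim applies again to the fine equivalence $fh$. Iterating it, we get maps $f_n=fh_n$, close
to $f$, such that $d(f_nx,f_ny)<\delta_n$ implies $d(x,y)\le1/n$, and such that the changes after
step $n$ add up to less than $\min(\delta_n/4,1/n)$. Their limit is an embedding.
Its image is dense, because the image of each $f_n$ is dense.
Since $M$ is complete, the limit is a homeomorphism.
\end{proof}

\section{Resolution of a cone}\label{resolution}

In this section $X\subset N$ is an AR and $r\:N\to X$ is a retraction.
Put $K=N\x I$ and $\rho=r\pr\:K\to X$, and let $\iota(m,t)=(m,t/2)$.
Recall that $K\cong N$. We shall find in $K$ finer and finer analogues of the mapping telescope of $r$.

\begin{definition}[Good embedding]
An embedding $\phi\:K\to K$ is \emph{$\theta$-good} if $\phi=h\iota$ for some homeomorphism $h$ of $K$,
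and moreover $\phi(K)\subset N\x[0,\frac12]$ and $d(\pr\phi,\rho)<\theta$.
\end{definition}

\begin{lemma}\label{good}
(a) For every $\theta>0$ there are $\theta$-good embeddings.

(b) Let $\phi$ be $\theta$-good and $0<\theta'\le\theta$. Then there are $\theta'$-good $\phi'$ and $\phi''$, and
a homeomorphism $g$ of $K$, such that $g\phi=\phi''\phi'$, $g=\id$ on $N\x[\frac34,1]$, and
$d(\pr g,\pr)\le5\theta$.
\end{lemma}

\begin{proof}[Proof. (a)]
By Proposition \ref{follow} there is a homeomorphism $h$ of $K$ with $h(m,0)$ uniformly as close as we
wish to $(rm,0)$. For a small $s>0$ the embedding $(m,t)\mapsto h(m,st)$ is $\theta$-good.
\end{proof}

\begin{proof}[(b)]
Let $\phi=h\iota$, and let $\phi''=h''\iota$ be any $\theta'$-good embedding.
Choose $s\in(\frac12,1)$ so that $h(N\x[0,s])\subset N\x[0,\frac23]$ and $d(\pr h(m,t),rm)<\theta$ for $t\le s$.

Consider the linear homotopy of the $Z$-set $h(N\x\{0\})$ that moves $h(m,0)$ to $h''(rm,\frac18)$.
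It stays in $N\x[0,\frac12]$, and since $rr=r$, its $\pr$-size is $\le2\theta$.
Let $g_1$ follow it closely, by Proposition \ref{follow}. We can arrange that $g_1=\id$ on
$N\x[\frac34,1]$, that $d(\pr g_1,\pr)\le3\theta$, and that for some $s_1\in(0,\frac12)$
\[
d\big((h'')^{-1}g_1h(m,t),\ (rm,\tfrac18)\big)\le\min(\theta'/2,\tfrac18)\qquad\text{for }t\le s_1.
\]
Let $\lambda$ be a homeomorphism of $I$ that is the identity on $[s,1]$ and takes $[0,\frac12]$ onto $[0,s_1]$.
Put $g=g_1h(\id\x\lambda)h^{-1}$. Then $g$ has the last two required properties, and
$(h'')^{-1}g\phi(K)\subset N\x[0,\frac14]$.
Finally put $\phi'=\sigma(h'')^{-1}g\phi$, where $\sigma$ is the product of $\id_N$ and a homeomorphism of $I$
that equals $2t$ on $[0,\frac14]$. Then $\phi'$ is $\theta'$-good and $\phi''\phi'=g\phi$.
\end{proof}

\begin{definition}[The map of a chain]
Let $\phi_1,\dots,\phi_n$ be $\theta$-good, $n\ge8$. Put $\Phi_i=\phi_n\cdots\phi_{i+1}$ for $0\le i<n$ and
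$\Phi_i=\id$ for $i\ge n$. Let $W_i=\Phi_i(K)$, so that $W_0\subset\dots\subset W_n=K$.
For $a<1$ the set $\Phi_i(N\x[0,a])$ is far from $K\but W_i$.
So the function $\tau_i$, equal to $\max(0,2t-1)$ at $\Phi_i(m,t)$ and to $1$ off $W_i$, is uniformly
continuous. Let $\tau=\tau_1+\dots+\tau_n$. Then $\tau\le i$ on $W_i$, and $\tau\ge i$ off $W_i$ and on
$\Phi_i(N\x\{1\})$, for $i\le n$. The \emph{map of the chain} is
\[
F\:K\to CX,\qquad F(z)=[\rho(z),\,\tau(z)/n].
\]

We write $a\approx b$ if $d(a,b)$ is bounded by a quantity that depends only on $n$, $\theta$ and $r$, and tends
to $0$ as $\theta\to0$ with $n$ fixed. Since $\pr\phi_i\approx\rho$ and $rr=r$, we have $\rho\phi_i\approx\rho$. Hence
\begin{equation}\label{coordinates}
\rho\Phi_i(m,t)\approx rm;\qquad
m\approx\rho\Phi_i(m,t)\ \text{ if }\ \Phi_i(m,t)\in W_{i-1},\ 1\le i\le n.
\end{equation}
\end{definition}

\begin{lemma}\label{chain}
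If $\theta$ is small enough, depending on $n$, then $F$ is a $(20/n)$-equivalence.
\end{lemma}

\begin{proof}
For $0\le i\le n$ and $u\in I$ let $R_{i,u}$ send $\Phi_i(m,t)$ to $\Phi_i(m,\max(t,u))$ and fix $K\but W_i$.
Define $R_s\:K\to K$ for $s\le n$ by
\[
R_s=\id\ \ (s\le-1),\qquad R_s=R_{0,s+1}\ \ (-1\le s\le0),
\]
\[
R_s=R_{i-1,1}R_{i,s-i+1}\ \ (i-1\le s\le i,\ 1\le i\le n).
\]
The formulas agree at the integers, because the image of $R_{i,1}$ misses $W_{i-1}$. We have
\[
\rho R_s\approx\rho,\qquad s-1\le\tau(R_sz)\le\max(\tau z,\,s+1),\qquad R_sz=z\ \text{ if }\tau z>s+1.
\]
Let $\mu\:[0,n]\to I$ be a map equal to $1$ on $[0,n-4]$ and to $0$ on $[n-3,n]$. Define $g\:CX\to K$ by
\[
g[x,s/n]=R_{s-2}\,\Phi_0(\mu(s)x,0).
\]
This is independent of $x$ near the apex. The value of $\tau$ at this point lies in $[s-3,s]$, and
that of $\rho$ is $\approx x$ if $s\le n-4$. Hence $d(Fg,\id)\le20/n$ for small $\theta$.

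For $z\in K$ put $s=\tau(z)$ and $b(z)=\Phi_0(\mu(s)\rho(z),0)\in W_0$.
Give $W_i$ the convex structure transported from $K$ by $\Phi_i$.
For $z\in W_i$ let $L_i(z,u)$, $u\in I$, run along the segment of $W_i$ from $z$ to $b(z)$.
If $l\le s\le l+1$ with $l$ an integer, then $z\in W_{l+2}$. In this case we put
\[
L(z,u)=(l+1-s)\,L_{l+3}(z,u)+(s-l)\,L_{l+4}(z,u),
\]
the combination being taken in $W_{l+4}$. The formulas agree when $s$ is an integer.
As $K\x I$ is convex, the finitely many closed pieces combine into a uniformly continuous homotopy from $\id$
to $b$. Clearly $\tau L(z,u)\le s+4$.

Suppose that $s\le n-4$. Then $\rho b(z)\approx\rho(z)$. By \eqref{coordinates}, the $N$-coordinates of $z$ and $b(z)$
with respect to $\Phi_{l+3}$ and $\Phi_{l+4}$ are $\approx\rho(z)$. So the same holds along the two segments, and
$\rho L_{l+3}(z,u)\approx\rho(z)$. By \eqref{coordinates} again, the $N$-coordinate of $L_{l+3}(z,u)$ with respect to
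$\Phi_{l+4}$ is $\approx\rho(z)$. Hence $\rho L(z,u)\approx\rho(z)$.

Now $R_{s-2}L(z,u)$ is a homotopy from $\id$ to $gF$. Along the track of $z$ the function $\tau$ stays in
$[s-3,s+4]$. If $s\le n-4$, then $\rho\approx\rho(z)$ on this track. Otherwise its $F$-image stays within $7/n$
of the apex. So the homotopy has $F$-size $\le20/n$ for small $\theta$.
\end{proof}

\begin{theorem}\label{resolve}
For every AR $X\subset N$ there is a fine equivalence $N\to CX$.
\end{theorem}

\begin{proof}
Let $\phi_1,\dots,\phi_n$ be a $\theta$-good chain with map $F$, and let $0<\theta'\le\theta$.
Lemma \ref{good}(b) gives $g_i\phi_i=\phi_i''\phi_i'$. Consider the $\theta'$-good chain
$\phi_1',\phi_1'',\dots,\phi_n',\phi_n''$, with sets $W'_i$ and map $F'$.

Put $G_0=\id$. Inductively, extend $\phi_iG_{i-1}\phi_i^{-1}$ by the identity to a homeomorphism $\hat G_i$ of $K$,
and put $G_i=g_i\hat G_i$. The extension is possible because each $G_{i-1}$ is the identity on $N\x[\frac34,1]$.
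We have $G_i\phi_i=\phi_i''\phi_i'G_{i-1}$, and therefore $G_n(W_i)=W'_{2i}$ for all $i$.
If $\rho G_{i-1}\approx\rho$, then $\pr\hat G_i\approx\pr$, since $\pr\phi_i\approx\rho$; consequently $\rho G_i\approx\rho$.
Thus $\rho G_n\approx\rho$. It follows that $d(F'G_n,F)\le2/n$ if $\theta$ is small enough, depending on $n$
but not on $\theta'$.

Starting from Lemma \ref{good}(a), apply this construction repeatedly with $n=8,16,32,\dots$.
At each stage choose $\theta$ small enough for the last estimate and for Lemma \ref{chain}.
Precomposing the maps of the chains with the accumulated homeomorphisms, we get a Cauchy sequence of
$\eps_k$-equivalences $K\to CX$ with $\eps_k\to0$. By \ref{fine} its limit is a fine equivalence.
\end{proof}

\section{Recognition of manifolds}

\begin{proposition}\label{factor}
Let $X\subset N$ be an ANR. Then $CX\x N\cong N$, and $X\x N$ is flexible.
If $X$ is an AR, then $X\x N\cong N$.
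\end{proposition}

\begin{proof}
First let $X$ be an AR. Theorem \ref{resolve} gives a fine equivalence $N\x N\to CX\x N$.
Its domain is flexible by Corollary \ref{flexible}, and its range is an AR with the disjoint copies property.
By Theorem \ref{shrink}, $CX\x N\cong N$. So $X\x N$ is flexible by Corollary \ref{flexible}.

Let $c_u$ be a contraction of $X$, with $c_0=\id$. Let $\lambda\:I\to I$ vanish on $[0,1-\eps]$ and equal $1$ near $1$.
Then $[x,t]\mapsto(c_{\lambda(t)}x,t)$ is a $2\eps$-inverse of the quotient map $X\x I\to CX$, with homotopy
$(c_{u\lambda(t)}x,t)$. So $X\x I\x N\to CX\x N$ is a fine equivalence.
Its domain is homeomorphic to $X\x N$, and Theorem \ref{shrink} gives $X\x N\cong CX\x N\cong N$.

If $X$ is an ANR, then $CX$ is an AR that embeds in $N\x I\cong N$.
By the case just proved, $CX\x N\cong N$, and Corollary \ref{flexible} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-manifold}]
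(1)$\Rightarrow$(2). The projection $X\x N\to X$ is a fine equivalence, since $N$ is contractible.
Apply Proposition \ref{factor} and Theorem \ref{shrink}.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). We have $X\cong X\x I\x N$. The subset $X\x[0,\frac34]\x N$ is the part $t\le\frac34$ of
$CX\x N\cong N$. This gives one chart, and $t\mapsto1-t$ gives a second one on $X\x[\frac14,1]\x N$.
These two charts suffice.

(4)$\Rightarrow$(1). Let $V_i$ be the set of points $x$ for which the $i$th chart is as in the definition.
Choose $\mu<\lambda/2$ so that each $\phi_i$ takes the $2\mu$-neighborhood of $V_i$ into the $\lambda/2$-neighborhood of
$\phi_i(V_i)$. Let $t_i\:X\to I$ equal $1$ on the $\mu$-neighborhood of $V_i$ and vanish off its $2\mu$-neighborhood.
For a map $e\:N\x B\to N$ given by the disjoint copies property of $N$, put
\[
e_i(x,b)=\phi_i^{-1}\big((1-t_i(x))\,\phi_i(x)+t_i(x)\,e(\phi_i(x),b)\big)
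\]
if $t_i(x)>0$, and $e_i(x,b)=x$ otherwise.
By the choice of $e$ we can make $e_i$ as close to the projection as we wish, and find $\delta_i>0$ such that
$d(e_i(x,b),e_i(x',b'))\ge\delta_i$ whenever $|b-b'|\ge\eps$ and $d(x,V_i)\le\mu/2$.
Choose $e_1,\dots,e_k$ in turn, so that their displacements add up to less than $\min(\eps,\mu/2)$, and
those following $e_i$ add up to less than $\delta_i/3$.
Then $(x,b)\mapsto e_k(\dots e_1(x,b)\dots,b)$ is the required map.

If $X$ is an AR, then $X\x N\cong N$ by Proposition \ref{factor}, so (3) says that $X\cong N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-fine}]
The domain $M$ is homeomorphic to $M\x N$, so it is flexible by Proposition \ref{factor}.
Apply Theorem \ref{shrink}.
\end{proof}

\section{Spaces uniformly homeomorphic to the ball of $c_0$}\label{examples}

From now on $E=c_0$. We shall twice use the following inequality, valid for $b,b'\in B$ and $a\in I$:
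\begin{equation}\label{reference}
|(1,b)-a(1,b')|=\max(1-a,\,|b-ab'|)\ge|b-b'|/2.
\end{equation}

\begin{lemma}\label{ball}
The unit ball $B$ of $c_0$ has the disjoint copies property. Hence $B\cong N$.
\end{lemma}

\begin{proof}
Choose disjoint infinite sets of indices $P_n\subset(n,\infty)$, $n\ge0$. Let $S_n$ be a linear isometry of
$\R\oplus_\infty c_0$ onto the space of vectors of $c_0$ supported in $P_n$. Given $0<\eps<1$ and $x\in B$, put
\[
\tilde x_i=\operatorname{sign}(x_i)\max(|x_i|-\eps,0),\qquad a_0(x)=1,\qquad
a_n(x)=\min(1,|x_n|/\eps)\quad(n\ge1),
\]
\[
e(x,b)=\tilde x+\eps\sum_{n\ge0}a_n(x)\,S_n(1,b).
\]
Since $a_n(x)\to0$, this is a Lipschitz map $B\x B\to B$, and it is $2\eps$-close to the projection.
Given $x$ and $x'$, let $n$ be the largest index with $\max(|x_n|,|x'_n|)>\eps$, or $n=0$ if there is none.
We may assume that $a_n(x)=1$. Both $\tilde x$ and $\tilde x'$ vanish on $P_n$.
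So \eqref{reference} gives $|e(x,b)-e(x',b')|\ge\eps|b-b'|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ball}]
Every separable metric space embeds in $B$ \cite{Ah}, and so in $N$.
The approximation property in the statement is therefore equivalent to the disjoint copies property.
One direction is Lemma \ref{Z-embedding}; for the other, approximate the projection $X\x B\to X$.
Now apply Theorem \ref{main-manifold} and Lemma \ref{ball}.
\end{proof}

\begin{definition}[Melikhov's criterion]\label{criterion}
A function is \emph{$(\gamma,\delta)$-continuous} if it sends $\gamma$-close points to $\delta$-close points.
A space $X$ has the \emph{Hahn property} if for each $\eps>0$ there is a $\delta>0$ such that, for any $\gamma>0$,
every $(\gamma,\delta)$-continuous function from a metric space to $X$ is $\eps$-close to a map.
By \cite[Theorem 14.17]{M1}, a metric space, complete or not, is a uniform ANR if and only if it has
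the Hahn property and satisfies (A2). A contractible uniform ANR is a uniform AR \cite{M1}.
\end{definition}

\begin{definition}[Weights]\label{weights}
Let $X$ be separable, with a dense sequence $v_1,v_2,\dots$, and let $\eps>0$.
Let $U_n$ be the open $2\eps$-ball about $v_n$ minus the open $2\eps$-balls about $v_1,\dots,v_{n-1}$.
The sets $U_n$ cover $X$. The closed $\eps$-neighborhood of a compact set meets only finitely many of them,
because the compact set is covered by finitely many open $\eps$-balls about the $v_k$.

For a $(\gamma,\eps)$-continuous $f\:Z\to\exp X$ put
\[
S_n=\{z\mid f(z)\cap U_n\ne\emptyset\},\qquad w_n(z)=\max(0,\,1-d(z,S_n)/\gamma).
\]
Then $w=(w_n)\:Z\to c_0$ is Lipschitz, and each $w(z)$ is finitely supported.
If $w_n(z)>0$, then $d(v_n,f(z))<3\eps$. Every point of $f(z)$ is within $2\eps$ of some $v_n$ with $w_n(z)=1$.
This applies also to functions into $X\subset\exp X$.
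\end{definition}

\subsection{The Urysohn sphere}
The Urysohn sphere $\U$ is the complete separable metric space of diameter $1$ with the following
property. If $S\subset\U$ is finite and $k\:S\to I$ satisfies $|k(y)-k(y')|\le d(y,y')\le k(y)+k(y')$, then some
point of $\U$ is at distance $k(y)$ from each $y\in S$.

\begin{lemma}\label{select}
Let $Z$ be a separable metric space and $c\in I$. Let $g_j\:Z\to\U$ and $\alpha_j\:Z\to[c,\infty)$, $j\in J$, satisfy
\[
d(g_jz,g_jz')+|\alpha_jz-\alpha_jz'|\le d(z,z'),\qquad d(g_iz,g_jz)\le\alpha_iz+\alpha_jz.
\]
Suppose that for each $z$ all but finitely many $\alpha_jz$ are $\ge1$.
Then there is a $1$-Lipschitz $g\:Z\to\U$ with $d(gz,g_jz)\le\alpha_jz$ and $d(gz,gz')\ge\min(c,d(z,z'))$.
\end{lemma}

\begin{proof}
It suffices to define $g$ inductively on a dense sequence $z_1,z_2,\dots$.
At step $n$ consider the finitely many pairs $(p,\varrho)$ of the form $(gz_i,d(z_i,z_n))$, $i<n$, or of the form
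$(g_jz_n,\alpha_jz_n)$ with $\alpha_jz_n<1$. Any two of them satisfy $d(p,p')\le\varrho+\varrho'$. For pairs of different kinds this is
because $d(gz_i,g_jz_n)\le\alpha_jz_i+d(g_jz_i,g_jz_n)\le\alpha_jz_n+d(z_i,z_n)$.
So $k(y)=\min\big(1,\min_{(p,\varrho)}(\varrho+d(p,y))\big)$ is an admissible function on the set of the points $p$.
Let $gz_n$ realize it. The upper bounds hold because $k(p)\le\varrho$.
For $l<n$, each term in the minimum defining $k(gz_l)$ is at least $\min(c,d(z_n,z_l))$, by the induction hypothesis
and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-examples}(a)]
We apply Lemma \ref{select} three times.

First take $Z=\U\x\U\x I$ with a suitable multiple of its metric, and $c=0$. At $(x,y,t)$ put $g_1=x$, $g_2=y$,
$\alpha_1=td(x,y)$ and $\alpha_2=(1-t)d(x,y)$. We get paths from $x$ to $y$, of diameter $\le2d(x,y)$, that depend
uniformly continuously on $(x,y)$. So $\U$ is contractible and satisfies (A2).

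Next let $f$ be a $(\gamma,\eps)$-continuous function into $\U$, with weights $w$.
Take for $Z$ the image of $w$ in $c_0$, and put $g_n=v_n$, $\alpha_n=3\eps+1-w_n$ and $c=0$.
The hypotheses hold, since $d(v_n,v_k)\le6\eps$ if $w_n$ and $w_k$ are both positive at some point.
The map $gw$ is $5\eps$-close to $f$. So $\U$ has the Hahn property, and it is an AR by \ref{criterion}.

Finally take $Z=\U\x B$, let $g_1$ be the projection, and let $\alpha_1=c=\eps$.
This gives the disjoint copies property. Theorem \ref{main-manifold} and Lemma \ref{ball} finish the proof.
\end{proof}

\subsection{Hyperspaces}

\begin{proposition}\label{hyperspace}
If $X$ is a bounded convex subset of a separable normed space, then $\exp X$ is a uniform AR.
\end{proposition}

\begin{proof}
The homotopy $(1-t)A+tx_0$ contracts $\exp X$.
Let $\kappa\:[0,\infty)\to I$ be a Lipschitz function equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$.
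For $\delta$-close $A,A'\in\exp X$ put
\[
A_t=\{a+s\,\kappa(|a-a'|)\,(a'-a)\mid a\in A,\ a'\in A',\ 0\le s\le t\},
\]
and define $A'_t$ symmetrically. These sets are Lipschitz functions of $(A,A',t)$.
We have $A_0=A$, $A'_0=A'$, and both $A_1$ and $A'_1$ contain $A\cup A'$.
The four paths $A_t$, $A_1\cup A'_t$, $A_{1-t}\cup A'_1$ and $A'_{1-t}$ lead from $A$ to $A'$ and stay within $3\delta$ of $A$.
This proves (A2).

Let $f\:Z\to\exp X$ be $(\gamma,\eps)$-continuous, with weights $w$. Put
\[
\Theta(z)=\big\{v_n+s(v_k-v_n)\ \big|\ |v_n-v_k|\le5\eps,\ \ 0\le s\le\min(2w_n(z)-1,\,2w_k(z))\big\}.
\]
This is a finite union of segments in the convex hull of the $v_n$ with $w_n(z)>0$.
It contains every $v_n$ with $w_n(z)=1$. So by \ref{weights} it is $8\eps$-close to $f(z)$.

To see that $\Theta$ is uniformly continuous, let $\eta=|w(z)-w(z')|<\frac12$ and take a point
$y=v_n+s(v_k-v_n)$ of $\Theta(z)$. If $w_n(z')\ge\frac12$, then decreasing $s$ by at most $2\eta$ gives a point of $\Theta(z')$.
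Otherwise $s\le2\eta$ and $\frac12-\eta\le w_n(z')<\frac12$. By \ref{weights} there is then an $l$ with $w_l(z')=1$ and
$|v_l-v_n|\le5\eps$. The point $v_l+2w_n(z')(v_n-v_l)$ lies in $\Theta(z')$, and it is within $20\eps\eta$ of $y$.
Thus $d(\Theta z,\Theta z')\le20\eps\eta$. So $\exp X$ has the Hahn property, and \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-examples}(b)]
The space $\exp B_V$ is a complete separable AR, and it remains to check the disjoint copies property.
Let $0<\eps<1$. Let $v_n$, $S_n$, $w_n$ and $\Theta$ be as above for $f=\id$ and $\gamma=\eps/2$. Put
\[
a_n(A)=\min\big(1,\,\max(0,\,2-d(A,S_n)/\gamma)\big).
\]
The sequence $(a_n(A))$ is finitely supported and Lipschitz in $A$, and $a_n(A)=1$ whenever $w_n(A)>0$.

By Riesz's lemma, every infinite-dimensional subspace of $V$ contains a unit vector at distance $\ge\frac13$
from a given finite-dimensional subspace. So we can inductively choose unit vectors $u_j$ and functionals $u_j^*$
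of norm $\le3$ such that $u_j^*(u_l)=\delta_{jl}$ and $u_j^*$ vanishes on $v_1,\dots,v_j$.
Choose an injection $(n,i)\mapsto j(n,i)$ with $j(n,i)\ge n$.
For $b\in B$ let $q=(q_i)$ be the sequence formed by the number $1$ and the positive and negative parts of all
coordinates of $b$, in a fixed order. Put
\[
T(A,b)=\{s\,u_{j(n,i)}\mid 0\le s\le a_n(A)\,q_i\},\qquad e(A,b)=(1-\eps)\,\Theta(A)+\eps\,T(A,b).
\]
Then $e$ is a Lipschitz map into $\exp B_V$, and it is $10\eps$-close to the projection.

Given $A$ and $A'$, let $n$ be the largest index with $w_n(A)>0$ or $w_n(A')>0$. We may assume that $a_n(A)=1$.
Each functional $u^*_{j(n,i)}$ vanishes on $\Theta(A)$ and on $\Theta(A')$.
Its maximum on $e(A,b)$ is therefore $\eps q_i$, and its maximum on $e(A',b')$ is $\eps a_n(A')q'_i$.
By \eqref{reference},
\[
d\big(e(A,b),e(A',b')\big)\ge\tfrac\eps3\,|q-a_n(A')q'|\ge\tfrac\eps6\,|q-q'|\ge\tfrac\eps{12}\,|b-b'|.\qedhere
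\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-functor}]
Choose a metric $d\le1$ on $X$. Let $P(X)$ be the set of finitely supported probability measures on $X$.
It is a bounded convex subset of the separable space of finitely supported measures with the norm
$\|\mu\|=\sup\int g\,d\mu$, where $g$ runs over the $1$-Lipschitz functions $X\to[-1,1]$.
The Dirac measures embed $X$ isometrically in $P(X)$.

Let $f\:X\to Y$ be uniformly continuous. For each $\eps>0$ there is an $L\ge1$ such that, for every $1$-Lipschitz
$g\:Y\to[-1,1]$, the function $gf$ is $\eps$-close to an $L$-Lipschitz function $X\to[-1,1]$.
Hence $\|f_*\mu-f_*\nu\|\le2\eps+L\|\mu-\nu\|$ on $P(X)$.
So $f_*$ is uniformly continuous, and in particular the uniformity of $P(X)$ does not depend on the choice of $d$.
By Proposition \ref{hyperspace}, $F(X)=\exp P(X)$ is the required functor.
\end{proof}

\begin{thebibliography}{99}
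\bibitem{Ah} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$},
Israel J. Math. 19 (1974), 284--291.
\bibitem{An} R. D. Anderson, \emph{On topological infinite deficiency}, Michigan Math. J. 14 (1967), 365--383.
\bibitem{Be} Y. Benyamini, \emph{The uniform classification of Banach spaces}, Texas Functional Analysis
Seminar 1984--1985, Longhorn Notes, 15--38; arXiv:math/9406215.
\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis}, Vol.~1,
Amer. Math. Soc., 2000.
\bibitem{Ch} T. A. Chapman, \emph{Lectures on Hilbert Cube Manifolds}, CBMS Regional Conf. Ser. in Math. 28,
Amer. Math. Soc., 1976.
\bibitem{Cu} D. W. Curtis, \emph{Hyperspaces homeomorphic to Hilbert space}, Proc. Amer. Math. Soc. 75 (1979), 126--130.
\bibitem{CS} D. W. Curtis and R. M. Schori, \emph{Hyperspaces of Peano continua are Hilbert cubes},
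Fund. Math. 101 (1978), 19--38.
\bibitem{Is} J. R. Isbell, \emph{Uniform Spaces}, Amer. Math. Soc., 1964.
\bibitem{Kl} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. 78 (1955), 30--45.
\bibitem{Li} J. Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. 11 (1964), 263--287.
\bibitem{M1} S. A. Melikhov, \emph{Metrizable uniform spaces}, arXiv:1106.3249.
\bibitem{M2} S. A. Melikhov, \emph{Infinite-dimensional uniform polyhedra}, arXiv:1109.0346.
\bibitem{vM} J. van Mill, \emph{Infinite-Dimensional Topology: Prerequisites and Introduction}, North-Holland, 1989.
\bibitem{Mi} R. T. Miller, \emph{Mapping cylinder neighborhoods of some ANR's}, Ann. of Math. 103 (1976), 417--427.
\bibitem{T1} H. Toru\'nczyk, \emph{On CE-images of the Hilbert cube and characterization of $Q$-manifolds},
Fund. Math. 106 (1980), 31--40.
\bibitem{T2} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.
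\bibitem{Us} V. Uspenskij, \emph{The Urysohn universal metric space is homeomorphic to a Hilbert space},
Topology Appl. 139 (2004), 145--149.
\bibitem{Wo} M. Wojdys\l awski, \emph{R\'etractes absolus et hyperespaces des continus}, Fund. Math. 32 (1939), 184--192.
\end{thebibliography}

\end{document}
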